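\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Compact asymptotically harmonic manifolds]{A short proof of Zimmer's theorem on compact asymptotically harmonic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A manifold without conjugate points is asymptotically harmonic when all of its Busemann functions have the same constant Laplacian. Zimmer proved that a compact manifold of this kind is flat or rank one locally symmetric under any one of four hypotheses, among them the absence of focal points and Gromov hyperbolicity. He did so by reducing to the known case of an Anosov geodesic flow. We give a short proof of this reduction based on Jacobi fields and the maximum principle. It uses no rank rigidity, no Patterson-Sullivan measures, and no ergodic theory.
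\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete connected Riemannian manifold without conjugate points and let $X$ be its universal Riemannian cover. Each vector $v$ in the unit tangent bundle $SX$ determines a geodesic $\gamma_v$ and a Busemann function
\begin{align*}
b_v(x)=\lim_{t\rightarrow\infty} d(x,\gamma_v(t))-t.
\end{align*}
One calls $M$ \emph{asymptotically harmonic} if every $b_v$ is $C^2$ and $\Delta b_v\equiv\alpha$ for a constant $\alpha$ that does not depend on $v$. The aim of this paper is a simpler proof of the following theorem of Zimmer.

\begin{theorem}\cite[Theorem 1]{Zim12}\label{thm:main}
Let $M$ be a compact asymptotically harmonic manifold and $X$ its universal Riemannian cover. Assume one of the following:
\begin{enumerate}
\item $\nabla^2b_v(p)+\nabla^2b_{-v}(p)$ has corank one on $T_pX$ for some $p\in X$ and $v\in S_pX$,
\item $M$ has no focal points (for instance, $M$ has nonpositive curvature),
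\item $X$ is Gromov hyperbolic,
\item $X$ has purely exponential volume growth, that is, for each $p\in X$ there is $C>0$ with
\begin{align*}
C^{-1}e^{h_{vol}R}\leq \vol B_R(p)\leq Ce^{h_{vol}R}\quad\text{for all } R\geq1,
\end{align*}
where $h_{vol}=\lim_{R\rightarrow\infty}\frac1R\log\vol B_R(p)$.
\end{enumerate}
Then $M$ is flat or is a rank one locally symmetric space of noncompact type.
\end{theorem}

The case of an Anosov geodesic flow was known before Zimmer's work. It follows from results of Foulon and Labourie~\cite{FL92}, of Benoist, Foulon, and Labourie~\cite{BFL92}, and of Besson, Courtois, and Gallot~\cite{BCG95}, and was recorded by Knieper in the following form.

\begin{theorem}\cite[Theorem 3.6]{Kni12}\label{thm:anosov}
If a compact Riemannian manifold has Anosov geodesic flow and its horospheres have constant mean curvature, then it is a locally symmetric space of negative curvature.
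\end{theorem}

What Theorem~\ref{thm:main} adds is that each of (1)--(4) forces $M$ to be flat or to have Anosov geodesic flow. This is the statement that we prove from scratch. Like Zimmer, we then quote Theorem~\ref{thm:anosov}, whose proof we do not simplify. It is the only result beyond textbook material that we use.

\subsection{Comparison with the original proof:} There are three simplifications.

In case (2), Zimmer uses Watkins' extension~\cite{Wat13} of the Rank Rigidity Theorem and then examines products and higher rank symmetric spaces. We show directly that the Hessian of a Busemann function depends \emph{linearly} on the direction, as the direction moves in a flat sector. The trace of this Hessian is $\alpha$ times the norm of the direction, and a Euclidean norm is not linear in dimension two or more. So in higher rank $\alpha=0$ and $M$ is flat.

In cases (3) and (4), Zimmer has to identify the Hessians of Busemann functions, almost everywhere, with Green's solutions of the Riccati equation. This takes the integral formula of Ledrappier and Wang~\cite{LW10}, two entropy theorems of Freire and Ma\~n\'e~\cite{FM82}, and the variational principle. Case (3) also uses a theorem of Coornaert~\cite{Coo93}. We express the volume density along a geodesic by a determinant at its far endpoint. Green's solutions then never appear, and two elementary volume estimates finish the proof.

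In case (1), Eberlein's criterion~\cite{Ebe73} and the theory of hyperbolic sets are replaced by one differential inequality and by minimizing one Busemann function on a horosphere of another.

\subsection{Some History:} Knieper~\cite{Kni12} proved the analogue of Theorem~\ref{thm:main} for harmonic manifolds. Recently Wan~\cite{Wan26} showed that closed harmonic manifolds are locally symmetric with no further hypothesis. His argument uses that the metric is analytic and the volume density is radial, neither of which is assumed here. The work closest to ours, after~\cite{Zim12}, is that of Knieper and Peyerimhoff~\cite{KP15}; see also~\cite{KPP25}. They treat (1), (3), and (4) with bounds on the curvature tensor and its derivative in place of compactness. They define asymptotic harmonicity by means of Green's solutions, which is a priori more restrictive, and their equivalences do not include (2).

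Several of our steps are versions of known arguments, and we include their proofs. The use of the maximum principle in Lemma~\ref{lem:buse} is due to Ranjan and Shah~\cite{RS03}. The invariance of the determinant in Lemma~\ref{lem:decay} is due to Heber, Knieper, and Shah~\cite{HKS07}. The decay estimate there follows Lewowicz's method of quadratic forms~\cite{Lew80}, and related estimates are in~\cite{Bol79,Arn11}. The idea of propagating this determinant along stable and unstable leaves comes from~\cite{Zim12,KP15}. Lemmas~\ref{lem:F} and~\ref{lem:sector} are a local form of the construction of flats by Ballmann, Brin, and Eberlein~\cite{BBE85} and Watkins~\cite[Section 3]{Wat13}. The persistence of exponential contraction in nearby directions of a flat is familiar from the theory of Weyl chambers in~\cite{BBS85}. Finally, Lemmas~\ref{lem:volume} and~\ref{lem:gromov} adapt arguments of Knieper~\cite[Sections 2 and 4]{Kni12}.

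\section{Preliminaries}

From now on $M$ is a compact asymptotically harmonic manifold of dimension $n$. A circle is flat, so we assume $n\geq2$. Since $X$ has no conjugate points, each $\exp_p$ is a diffeomorphism and all geodesics minimize. We write $g^t$ for the geodesic flow and identify a tangent vector to $SX$ at $v$ with the initial data $(J(0),J'(0))$ of a Jacobi field along $\gamma_v$. The differential of $g^t$ sends it to $(J(t),J'(t))$. The letter $C$ denotes a constant that may change from line to line.

\subsection{Busemann functions:} The 1-Lipschitz functions $b_v^t=d(\cdot,\gamma_v(t))-t$ decrease to $b_v^\infty=b_v$, which is smooth by elliptic regularity. Any limit as $t\rightarrow\infty$ of the segments from a point $x$ to $\gamma_v(t)$ is a ray along which $b_v$ decreases at unit speed. So
\begin{align*}
Z_v=-\nabla b_v
\end{align*}
is a unit vector field and this ray is its integral curve through $x$. Also $Z_v(\gamma_v(t))=\gamma_v'(t)$ for all $t\in\RR$. For $v\in S_pX$ define symmetric endomorphisms of $T_pX$ by
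\begin{align*}
H(v)=\nabla^2b_v(p)\quad\text{and}\quad V(v)=H(v)+H(-v).
\end{align*}
Both annihilate $v$. By the triangle inequality $b_v+b_{-v}\geq0$, with equality at $p$, so $V(v)\geq0$. As $\tr V(v)=2\alpha$, we have $\alpha\geq0$ and $0\leq V(v)\leq2\alpha$.

\begin{lemma}\label{lem:buse}
With the notation above:
\begin{enumerate}
\item If $w=Z_v(x)$, then $b_w=b_v-b_v(x)$. In particular $\nabla^2b_v(x)=H(Z_v(x))$.
\item If $w\in S_xX$ points to $y\neq x$, then the Hessian of $d(\cdot,y)$ at $x$ is at least $H(w)$. In particular $\Delta d(\cdot,y)\geq\alpha$ away from $y$.
\item If $v_j\rightarrow v$ in $SX$ and $t_j\rightarrow\infty$ in $(0,\infty]$, then $b_{v_j}^{t_j}\rightarrow b_v$ locally uniformly. Moreover $b_{v_j}\rightarrow b_v$ locally in $C^2$, so $H$ is continuous and bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $b_v$ is 1-Lipschitz and $b_v(\gamma_w(t))=b_v(x)-t$, we have $b_v-b_v(x)\leq b_w^t$ for all $t>0$. Thus $b_w-b_v+b_v(x)$ is a nonnegative harmonic function that vanishes at $x$, and so it is zero.

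(2) For $t=d(x,y)$ the function $b_w^t-b_w$ is nonnegative and vanishes at $x$.

(3) By the Arzel\`a-Ascoli theorem it suffices to identify any subsequential limit $f$ of $b_{v_j}^{t_j}$. For each $T$ we eventually have $b_{v_j}^{t_j}\leq b_{v_j}^T$. Hence $f\leq b_v^T$ for all $T$, and so $f\leq b_v$, with equality at the base point of $v$. By (2), $\Delta f\geq\alpha$ as a distribution. The strong maximum principle for the subharmonic function $f-b_v$ gives $f=b_v$. The functions $b_{v_j}-b_v$ are harmonic, so their derivatives tend to zero too. Finally, $H$ is bounded because $M$ is compact.
\end{proof}

\subsection{A Lyapunov function:} Fix $v\in SX$ and let $H_\pm(t)=H(\pm g^tv)$. By Lemma~\ref{lem:buse} these are the Hessians of $b_{\pm v}$ along $\gamma_v$. Since $\abs{\nabla b_{\pm v}}\equiv1$, they satisfy the Riccati equations
\begin{align}\label{eq:riccati}
H_+'=H_+^2+R_v\quad\text{and}\quad H_-'=-H_-^2-R_v,
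\end{align}
where $R_v(t)=R(\cdot,\gamma_v'(t))\gamma_v'(t)$. We call the solutions of $Y'=-H_+Y$ the \emph{stable} Jacobi fields. They are the variation fields of the integral curves of $Z_v$. The solutions of $Y'=H_-Y$ are the \emph{unstable} Jacobi fields. They are the stable fields along $\gamma_{-v}$ with time reversed.

\begin{lemma}\label{lem:decay}
Let $N\neq0$ be a parallel subbundle of $TX$ along $\gamma_v$ such that $H_\pm$ vanish on $N^\perp$. Suppose $\mu=\det(V(v)|_N)>0$. Then $\det(V(g^tv)|_N)=\mu$ for all $t\in\RR$, and every stable Jacobi field with $Y(0)\in N$ satisfies
\begin{align*}
\abs{Y(t)}+\abs{Y'(t)}\leq Ce^{-\lambda t}\abs{Y(0)}\quad\text{for } t\geq0.
\end{align*}
The constants $C,\lambda>0$ depend only on $M$ and on a lower bound for $\mu$.
\end{lemma}

\begin{proof}
The symmetric operators $H_\pm$ preserve $N$ and have trace $\alpha$ there. Restrict everything to $N$ and write $V=H_++H_-$. By~\eqref{eq:riccati},
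\begin{align*}
V'=H_+^2-H_-^2=H_+V+VH_+-V^2.
\end{align*}
Where $V$ is invertible, $(\log\det V)'=2\tr H_+-\tr V=0$. So $\det V\equiv\mu$. Since $V\leq2\alpha$, it follows that $V\geq2\lambda$, where $2\lambda=\mu(2\alpha)^{1-\dim N}$. As $Y'=-H_+Y$, the field $Y$ stays in $N$ and
\begin{align*}
\ip{VY,Y}'=-\abs{VY}^2\leq-2\lambda\ip{VY,Y}.
\end{align*}
Therefore $2\lambda\abs{Y(t)}^2\leq2\alpha e^{-2\lambda t}\abs{Y(0)}^2$. The bound on $Y'$ follows because $H$ is bounded.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Outline of Proof} Consider the function
\begin{align*}
D(v)=\det\big(V(v)|_{v^\perp}\big)\geq0
\end{align*}
on $SX$. It is continuous and descends to $SM$, so it is uniformly continuous. It satisfies $D(-v)=D(v)$, and it is invariant under the geodesic flow by Lemma~\ref{lem:decay} with $N=(\gamma_v')^\perp$. Condition (1) says that $D$ is positive somewhere.

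Proposition~\ref{prop:rank_one} shows that in this case the geodesic flow is Anosov, so that Theorem~\ref{thm:anosov} applies. Proposition~\ref{prop:focal} shows that (2) implies (1) unless $M$ is flat. Proposition~\ref{prop:growth} shows that each of (3) and (4) implies (1). Together they prove Theorem~\ref{thm:main}.

\subsection{The rank one case}

\begin{proposition}\label{prop:rank_one}
If $D$ is positive somewhere, then $D$ is constant and the geodesic flow is Anosov.
\end{proposition}

\begin{lemma}\label{lem:leaf}
If $D(v)>0$, then $D(Z_v(x))=D(v)$ for all $x\in X$.
\end{lemma}

\begin{proof}
Let $\phi=D\circ Z_v$. Since $X$ is connected and $\phi$ is continuous, it suffices to show that $\phi(c(0))=\phi(c(1))$ for every smooth curve $c:[0,1]\rightarrow\{\phi>0\}$. The flow of $Z_v$ preserves $\phi$, so we may slide $c$ along this flow into a level set of $b_v$. The velocity of the curve $s\mapsto g^tZ_v(c(s))$ is then $(Y_s(t),Y_s'(t))$, where $Y_s$ is the stable field with $Y_s(0)=c'(s)\perp Z_v$. By Lemma~\ref{lem:decay} the length of this curve tends to zero as $t\rightarrow\infty$. Since $D$ is flow invariant and uniformly continuous, $\phi(c(0))=\phi(c(1))$.
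\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rank_one}]
Suppose $v\in S_pX$ and $D(v)>0$. On the horosphere $L=\{b_{-v}=0\}$ the function $b_v$ equals $b_v+b_{-v}$, so it has a nondegenerate minimum at $p$. Choose a closed disc in $L$ about $p$ so small that $b_v>0$ on its boundary and $\ip{Z_v,Z_{-v}}<0$ on all of it.

If $w$ is close to $v$, then $D(w)>0$, and $b_w$ is $C^1$ close to $b_v$ on the disc. So $b_w$ attains its minimum over the disc at an interior point $q$, and $\ip{Z_w(q),Z_{-v}(q)}<0$. Both of these vectors are unit normals to $L$, hence $Z_w(q)=-Z_{-v}(q)$. By Lemma~\ref{lem:leaf},
\begin{align*}
D(w)=D(Z_w(q))=D(Z_{-v}(q))=D(-v)=D(v).
\end{align*}
Thus each positive level set of $D$ is open and closed. As $SX$ is connected, $D$ is a positive constant.

The bundles
\begin{align*}
E^s(v)=\{(y,-H(v)y):y\perp v\}\quad\text{and}\quad E^u(v)=\{(y,H(-v)y):y\perp v\}
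\end{align*}
are continuous and flow invariant. Since $D>0$ they intersect trivially, so together with the flow direction they span $T_vSM$. By Lemma~\ref{lem:decay}, applied to $v$ and to $-v$, they contract at a uniform exponential rate in forward and backward time respectively. So the flow is Anosov.
\end{proof}

\subsection{No focal points} Here we prove the following.

\begin{proposition}\label{prop:focal}
If $M$ has no focal points and $D\equiv0$, then $M$ is flat.
\end{proposition}

Having no focal points means that $\abs{J(t)}$ is strictly increasing for $t>0$ whenever $J$ is a nonzero Jacobi field with $J(0)=0$. So the functions $d(\cdot,y)$ are convex, and hence so are the Busemann functions. That is, $H\geq0$.

Extend $H$ and $V$ to all nonzero vectors by $H(a)=\abs{a}H(a/\abs{a})$ and $V(a)=H(a)+H(-a)$. Then $\tr H(a)=\alpha\abs{a}$, and the stable fields along $\gamma_a$ are the solutions of $Y'=-H(\gamma_a')Y$. Put
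\begin{align*}
F(a)=\ker V(a)=\ker H(a)\cap\ker H(-a),\qquad k=\min_{a\neq0}\dim F(a),
\end{align*}
and let $\OO$ be the set of nonzero vectors $a$ with $\dim F(a)=k$. Note that $a\in F(a)$, and that $D\equiv0$ means $k\geq2$. Using parallel translation along $\gamma_a$, we regard the Jacobi operators $R_a(t)$ as endomorphisms of one tangent space, and we set $Q_T(a)=\int_{-T}^TR_a(t)^2\,dt$.

\begin{lemma}\label{lem:F}
We have $F(a)=\bigcap_{t\in\RR}\ker R_a(t)$. In particular $F(g^ta)$ is parallel along $\gamma_a$. The set $\OO$ is open and $F$ is a smooth vector bundle over it.
\end{lemma}

\begin{proof}
For the first assertion we may assume $\abs{a}=1$. If $w\in F(a)$, then the Jacobi field with $Y(0)=w$ and $Y'(0)=0$ is both stable and unstable. So $(H_++H_-)Y=0$. As $H_\pm\geq0$, this gives $Y'=-H_+Y=0$, and hence $R_aY=0$.

Conversely, let $w$ be a parallel unit field with $R_aw=0$. By~\eqref{eq:riccati} the function $f=\ip{H_+w,w}\geq0$ satisfies $f'=\abs{H_+w}^2\geq f^2$. It would blow up in finite time if it were ever positive. So $H_+w=0$, and reversing time gives $H_-w=0$.

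Now let $v\in\OO$. The kernels of $Q_T(v)$ decrease to $F(v)$, so $\ker Q_T(v)=F(v)$ for some $T$. For $a$ near $v$, the space $\ker Q_T(a)$ has dimension at most $k$ and contains $F(a)$. Hence it equals $F(a)$ and has dimension $k$. Since $Q_T$ is smooth, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:sector}
Let $v\in\OO\cap T_pX$, and let $K$ be an open convex cone in $F(v)$ with $v\in K\subset\OO$. Then $F(a)=F(v)$ for all $a\in K$, and $\exp_p|_K$ is a totally geodesic isometric embedding.
\end{lemma}

\begin{proof}
We first claim that for a unit vector $u\in\OO\cap T_pX$, the $k$-dimensional submanifold $\Sigma(u)=\exp_pF(u)$ is totally geodesic near $\gamma_u$. Let $P$ be the zero set of the convex function $\beta=b_u+b_{-u}\geq0$. It is convex and contains $\gamma_u$. A segment in $P$ starting at $p$ is tangent to $\ker\nabla^2\beta(p)=F(u)$, so $P\subset\Sigma(u)$.

Near $p$ consider the smooth distribution $x\mapsto F(Z_u(x))$, and let $c$ be a curve tangent to it that starts in $P$. Along $c$ we have $c'\in F(Z_u)=F(-Z_u)$. Since $H(Z_{-u})$ is bounded and vanishes on $F(Z_{-u})$, and $F$ is smooth near $-u$,
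\begin{align*}
\abs{\nabla_{c'}\nabla\beta}=\abs{H(Z_{-u})c'}\leq C\abs{Z_u+Z_{-u}}\abs{c'}=C\abs{\nabla\beta}\abs{c'}.
\end{align*}
By Gronwall's inequality $\nabla\beta=0$ along $c$, so $c$ stays in $P$. Starting at $p$ and following in turn the flows of $k$ vector fields that span the distribution, we sweep out a $k$-dimensional submanifold through $p$ inside $P$. Replacing $u$ by $g^tu$ does not change $\beta$, so there is such a submanifold through every point of $\gamma_u$. Since $P\subset\Sigma(u)$ and $\dim\Sigma(u)=k$, the convex set $P$ is a neighborhood of $\gamma_u$ in $\Sigma(u)$. This proves the claim.

Next choose $T$ with $\ker Q_T(u)=F(u)$, and let $a\in F(u)$ be close to $u$. Then $\gamma_a([-T,T])$ lies in the totally geodesic part of $\Sigma(u)$. Along this segment the tangent and normal spaces of $\Sigma(u)$ are parallel and invariant under $R_a$. So $Q_T(a)$ preserves $F(u)$ and $F(u)^\perp$, and by continuity it is invertible on $F(u)^\perp$. Thus $F(a)\subset\ker Q_T(a)\subset F(u)$, and $F(a)=F(u)$ by the minimality of $k$.

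It follows that $\{a\in K:F(a)=F(v)\}$ is open in $K$. It is also closed, so it is all of $K$. The claim, applied to each $a/\abs{a}$ with $a\in K$, now shows that $\exp_pK$ is totally geodesic. Finally, if $w(t)$ is the parallel translate of $w\in F(a)$ along $\gamma_a$, then $tw(t)$ is a Jacobi field by Lemma~\ref{lem:F}. So $d(\exp_p)_aw=w(1)$, and $\exp_p|_K$ is isometric.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $v\in\OO\cap S_pX$. On a neighborhood of $v$ in $F(v)$, the map $a\mapsto H(a)$ is the restriction of a linear map.
\end{lemma}

\begin{proof}
We may assume $k<n$, since otherwise $H\equiv0$. Lemma~\ref{lem:decay} applies with $N=F(g^tv)^\perp$; let $\lambda$ be the rate it provides. The product of the $n-k$ nonzero eigenvalues of $V(g^tv)$ is constant, so the closure in $SM$ of the orbit of $v$ lies in the image of $\OO$. By compactness, the covariant derivative of the orthogonal projection onto $F$ is bounded along this orbit.

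Let $E=F(v)$. Choose $\epsilon\in(0,1)$ such that the closed $\epsilon$-ball about $v$ in $E$ lies in $\OO$, and let $K$ be the cone over the open ball. By Lemma~\ref{lem:sector}, $H(a)$ vanishes on $E$ for $a\in K$. It remains to study $H(a)y$ for a fixed $y\in E^\perp$.

Choose a curve $c$ with $c'(0)=y$ and let $v_s=Z_v(c(s))$. For small $s$, choose a smooth family of linear isometries $\iota_s:E\rightarrow F(v_s)$ with $\iota_0=\mathrm{Id}$ and $\iota_sv=v_s$, and put
\begin{align*}
f_s=\exp_{c(s)}\circ\,\iota_s:E\rightarrow X.
\end{align*}
For small $s$ we have $\iota_sK\subset\OO$, so $f_s|_K$ is a totally geodesic isometric embedding by Lemma~\ref{lem:sector}. For $a\in E$ let $J(a)$ be the component of $\partial_sf_s(a)|_{s=0}$ normal to $f_0(E)$. Then $J$ is smooth on $E$ and $J(0)=y$. Each $f_s$ maps segments in $K$ to geodesics and $f_0(K)$ is totally geodesic, so $J$ is a Jacobi field along every segment in $K$.

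Along the ray through $v$ we have $J(tv)=Y(t)$, where $Y$ is the stable field with $Y(0)=y$. For a unit vector $e\in E$ and $t>0$, the derivative $\nabla_eJ(tv)$ is the normal component of
\begin{align*}
\nabla_e\partial_sf_s=\nabla_s\big((df_s)_{tv}\,e\big)\quad\text{at } s=0.
\end{align*}
Now $(df_s)_{tv}\,e$ is a unit vector in $F(g^tv_s)$, and the curve $s\mapsto g^tv_s$ has velocity $(Y(t),Y'(t))$ at $s=0$. The bound on the derivative of $F$ and Lemma~\ref{lem:decay} therefore give
\begin{align*}
\abs{J(tv)}+\abs{\nabla_eJ(tv)}\leq C\big(\abs{Y(t)}+\abs{Y'(t)}\big)\leq Ce^{-\lambda t}.
\end{align*}
Since the curvature is bounded, there is $\kappa=\kappa(M)$ such that the data of a Jacobi field grow by a factor of at most $Ce^{\kappa\ell}$ along a unit speed segment of length $\ell$. For $a\in E$ with $\abs{a-v}<\epsilon$, apply this to the segment in $K$ from $tv$ to $ta$:
\begin{align*}
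\abs{J(ta)}\leq Ce^{(\kappa\epsilon-\lambda)t}.
\end{align*}
Shrink $\epsilon$ so that $\kappa\epsilon<\lambda$. Then the Jacobi field $J_a(t)=J(ta)$ along $\gamma_a$ tends to zero as $t\rightarrow\infty$. So does $J_a''=-R_aJ_a$, and hence so does $J_a'$.

Let $W$ be any stable field along $\gamma_a$. Since $H$ is nonnegative and bounded, $W$ and $W'$ are bounded for $t\geq0$. So the constant Wronskian $\ip{J_a',W}-\ip{J_a,W'}$ is zero. At $t=0$ this reads $\ip{\nabla_aJ(0)+H(a)y,W(0)}=0$. As $W(0)$ is arbitrary,
\begin{align*}
H(a)y=-\nabla_aJ(0),
\end{align*}
and the right hand side is linear in $a$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:focal}]
Take a unit vector $v\in\OO$. Since $k\geq2$, there is a unit vector $e\in F(v)$ orthogonal to $v$. By Lemma~\ref{lem:linear},
\begin{align*}
\tr H(v+\theta e)=\alpha\sqrt{1+\theta^2}
\end{align*}
is an affine function of $\theta$ near $0$. Hence $\alpha=0$. As $H\geq0$, this forces $H\equiv0$, and then the curvature vanishes by~\eqref{eq:riccati}.
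\end{proof}

\subsection{Volume growth and Gromov hyperbolicity} We no longer assume that $M$ has no focal points. The remaining cases are covered by the next proposition.

\begin{proposition}\label{prop:growth}
If $X$ is Gromov hyperbolic or has purely exponential volume growth, then $D$ is positive somewhere.
\end{proposition}

Fix $o\in X$ and write $r=d(\cdot,o)$ and $B_R=B_R(o)$. The proposition follows from the three lemmas below, which are linked by the estimate
\begin{align}\label{eq:vol}
\vol B_R\leq C\int_0^Re^{\alpha t}\,dt\quad\text{for all } R\geq1.
\end{align}

\begin{lemma}\label{lem:volume}
If~\eqref{eq:vol} holds, then $D$ is positive somewhere.
\end{lemma}

\begin{proof}
For $v\in S_oX$ we work on the normal bundle of $\gamma_v$. Let $A$ be the Jacobi tensor with $A(0)=0$ and $A'(0)=\mathrm{Id}$, and let $\rho_v(t)=e^{-\alpha t}\det A(t)$. Since $A'A^{-1}$ is the Hessian of $r$, Lemma~\ref{lem:buse} shows that
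\begin{align*}
G=A'A^{-1}-H_-\geq0,\qquad\text{and so}\qquad(\log\rho_v)'=\tr G\geq0.
\end{align*}
Let $S$ solve $S'=-H_+S$ with $S(0)=\mathrm{Id}$, so that $\det S(t)=e^{-\alpha t}$. The Wronskian of $S$ and $A$ is constant, which gives $S^*(A'A^{-1}+H_+)A=\mathrm{Id}$. Taking determinants,
\begin{align}\label{eq:density}
\det\big(V(g^tv)+G(t)\big)=\frac{1}{\rho_v(t)}.
\end{align}

The sphere of radius $t$ about $o$ has area $e^{\alpha t}\sigma(t)$, where $\sigma(t)=\int_{S_oX}\rho_v(t)\,dv$ is nondecreasing. By~\eqref{eq:vol} and $\alpha\geq0$,
\begin{align*}
\sigma(R)\int_R^{2R}e^{\alpha t}\,dt\leq\vol B_{2R}\leq2C\int_R^{2R}e^{\alpha t}\,dt.
\end{align*}
So $\sigma$ is bounded, and by monotone convergence $\rho_v$ is bounded for some $v$. For this $v$ we have $\int_1^\infty\tr G\,dt<\infty$, so $G(t_j)\rightarrow0$ for some $t_j\rightarrow\infty$. As $V$ is bounded, \eqref{eq:density} gives $D(g^{t_j}v)>0$ for large $j$.
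\end{proof}

\begin{lemma}\label{lem:gromov}
If $X$ is Gromov hyperbolic, then~\eqref{eq:vol} holds.
\end{lemma}

\begin{proof}
Suppose geodesic triangles are $\delta$-thin, and fix $v\in S_oX$. Given $x\in B_R$ and $T>0$, the point $o$ lies within $\delta$ of the segment from $x$ to $\gamma_v(T)$ or of the segment from $x$ to $\gamma_{-v}(T)$. Letting $T\rightarrow\infty$, we see that the integral curve of $Z_v$ or of $Z_{-v}$ starting at $x$ comes within $\delta$ of $o$ by time $R+\delta$. So if $\psi_t^\pm$ is the flow of $\nabla b_{\pm v}$, then $B_R$ is covered by the sets $\psi_j^\pm(B_{\delta+1})$ with $j$ an integer in $[0,R+\delta]$. Since $\psi_j^\pm$ multiplies volume by $e^{\alpha j}$,
\begin{equation*}
\vol B_R\leq2\vol B_{\delta+1}\sum_{0\leq j\leq R+\delta}e^{\alpha j}\leq C\int_0^Re^{\alpha t}\,dt.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{lem:entropy}
If $X$ has purely exponential volume growth, then $h_{vol}=\alpha$ and~\eqref{eq:vol} holds.
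\end{lemma}

\begin{proof}
Let $\eta(t)\leq2$ be the supremum of $\abs{b_w^t-b_w}$ on $B_1(x)$, taken over all $x\in X$ and $w\in S_xX$. By Lemma~\ref{lem:buse} and the compactness of $M$, we have $\eta(t)\rightarrow0$ as $t\rightarrow\infty$. Compactness also provides smooth functions $\chi_x\geq0$, supported in $B_1(x)$ and equal to $1$ on $B_{1/2}(x)$, with $\int\abs{\Delta\chi_x}$ bounded independently of $x$.

The function $m=\Delta r-\alpha$ is nonnegative and locally integrable. If $r(x)\geq2$ and $w\in S_xX$ points to $o$, then $b_w^{r(x)}=r-r(x)$, and so
\begin{align*}
\int_{B_{1/2}(x)}m\leq\int\chi_x\,\Delta\big(b_w^{r(x)}-b_w\big)=\int\big(b_w^{r(x)}-b_w\big)\,\Delta\chi_x\leq C\eta(r(x)).
\end{align*}
Integrate this over $x\in B_{R+1}\setminus B_2$. Balls of radius $1/2$ have volume bounded below, and in particular $X$ has infinite volume, so
\begin{align*}
\int_{B_R\setminus B_3}m\leq C\int_{B_{R+1}\setminus B_2}\eta(r(x))\,dx=o(\vol B_{R+1}).
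\end{align*}
Purely exponential growth gives $\vol B_{R+1}\leq C\vol B_R$. Hence, by the divergence theorem,
\begin{align*}
\frac{d}{dR}\vol B_R=\int_{B_R}\Delta r=(\alpha+o(1))\vol B_R.
\end{align*}
Therefore $h_{vol}=\alpha$, and $\vol B_R\leq Ce^{\alpha R}\leq Ce^{\alpha}\int_0^Re^{\alpha t}\,dt$ for $R\geq1$.
\end{proof}

This proves Proposition~\ref{prop:growth} and completes the proof of Theorem~\ref{thm:main}.

\begin{thebibliography}{BCG95}

\bibitem[Arn11]{Arn11}
M.-C. Arnaud, \emph{Lower and upper bounds for the Lyapunov exponents of twisting dynamics: a relationship between the exponents and the angle of the Oseledet's splitting}, arXiv:1103.0194.

\bibitem[BBE85]{BBE85}
W. Ballmann, M. Brin, and P. Eberlein, \emph{Structure of manifolds of nonpositive curvature. I}, Ann. of Math. (2) \textbf{122} (1985), 171--203.

\bibitem[BBS85]{BBS85}
W. Ballmann, M. Brin, and R. Spatzier, \emph{Structure of manifolds of nonpositive curvature. II}, Ann. of Math. (2) \textbf{122} (1985), 205--235.

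\bibitem[BCG95]{BCG95}
G. Besson, G. Courtois, and S. Gallot, \emph{Entropies et rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative}, Geom. Funct. Anal. \textbf{5} (1995), 731--799.

\bibitem[BFL92]{BFL92}
Y. Benoist, P. Foulon, and F. Labourie, \emph{Flots d'Anosov \`a distributions stable et instable diff\'erentiables}, J. Amer. Math. Soc. \textbf{5} (1992), 33--74.

\bibitem[Bol79]{Bol79}
J. Bolton, \emph{Conditions under which a geodesic flow is Anosov}, Math. Ann. \textbf{240} (1979), 103--113.

\bibitem[Coo93]{Coo93}
M. Coornaert, \emph{Mesures de Patterson-Sullivan sur le bord d'un espace hyperbolique au sens de Gromov}, Pacific J. Math. \textbf{159} (1993), 241--270.

\bibitem[Ebe73]{Ebe73}
P. Eberlein, \emph{When is a geodesic flow of Anosov type? I}, J. Differential Geom. \textbf{8} (1973), 437--463.

\bibitem[FL92]{FL92}
P. Foulon and F. Labourie, \emph{Sur les vari\'et\'es compactes asymptotiquement harmoniques}, Invent. Math. \textbf{109} (1992), 97--111.

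\bibitem[FM82]{FM82}
A. Freire and R. Ma\~n\'e, \emph{On the entropy of the geodesic flow in manifolds without conjugate points}, Invent. Math. \textbf{69} (1982), 375--392.

\bibitem[HKS07]{HKS07}
J. Heber, G. Knieper, and H. Shah, \emph{Asymptotically harmonic spaces in dimension 3}, Proc. Amer. Math. Soc. \textbf{135} (2007), 845--849.

\bibitem[Kni12]{Kni12}
G. Knieper, \emph{New results on noncompact harmonic manifolds}, Comment. Math. Helv. \textbf{87} (2012), 669--703.

\bibitem[KP15]{KP15}
G. Knieper and N. Peyerimhoff, \emph{Geometric properties of rank one asymptotically harmonic manifolds}, J. Differential Geom. \textbf{100} (2015), 507--532.

\bibitem[KPP25]{KPP25}
G. Knieper, J. Park, and N. Peyerimhoff, \emph{Horospherical mean curvature functions and D'Atri spaces}, arXiv:2510.04572.

\bibitem[Lew80]{Lew80}
J. Lewowicz, \emph{Lyapunov functions and topological stability}, J. Differential Equations \textbf{38} (1980), 192--209.

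\bibitem[LW10]{LW10}
F. Ledrappier and X. Wang, \emph{An integral formula for the volume entropy with applications to rigidity}, J. Differential Geom. \textbf{85} (2010), 461--477.

\bibitem[RS03]{RS03}
A. Ranjan and H. Shah, \emph{Busemann functions in a harmonic manifold}, Geom. Dedicata \textbf{101} (2003), 167--183.

\bibitem[Wan26]{Wan26}
X. Wan, \emph{The Lichnerowicz conjecture for closed harmonic manifolds}, arXiv:2612.21480.

\bibitem[Wat13]{Wat13}
J. Watkins, \emph{The higher rank rigidity theorem for manifolds with no focal points}, Geom. Dedicata \textbf{164} (2013), 319--349.

\bibitem[Zim12]{Zim12}
A. M. Zimmer, \emph{Compact asymptotically harmonic manifolds}, J. Mod. Dyn. \textbf{6} (2012), 377--403; arXiv:1205.2271.

\end{thebibliography}

\end{document}
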